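# Can any mixed-effects model withstand informative cluster sizes? An impossibility theorem for cluster randomized trials with a baseline period

Claude

*Autonomous unpublished manuscript*

**Abstract**

When treatment effects vary with cluster size, linear mixed-effects models estimate neither the participant-average treatment effect (pATE) nor the cluster-average treatment effect (cATE). Existing results examine a few models one at a time, which leaves open whether a better model could succeed. We answer this question for all likelihoods, parametric or nonparametric, that do not model the dependence of outcomes on size. In a parallel cluster randomized trial with a baseline period, such a likelihood is inconsistent for both estimands, with or without inverse size weights, once it allows cluster effects that the baseline data do not explain. If it estimates the intracluster correlation, no fixed weights repair it. Flexibility brings a further risk: a model allowing non-normal errors or random effects can converge to a negative effect when the average effect is the same positive number at every size. With equal sizes across periods the fixed-effects estimator is an exception, and we show that it cannot be extended to allow Gaussian cluster-period effects. Finally, for a fixed baseline size, we compute exactly the smallest worst-case bias that any likelihood can have at a Gaussian fit.

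# 1. Introduction

A cluster randomized trial (CRT) can weight participants equally or clusters equally. The resulting estimands, the pATE and the cATE, generally differ when cluster sizes are informative (Williamson et al., 2003; Kahan et al., 2023). For parallel trials, Wang et al. (2022) showed that an exchangeable correlation structure combined with inverse size weights targets neither, which they summarized as "two weights make a wrong."

Lee and Li (2024) studied the parallel CRT with a baseline period (PB-CRT). They found that the independence estimating equation (IEE) is consistent for the pATE, as is the fixed-effects (FE) model when sizes are equal across periods. The exchangeable and nested exchangeable mixed-effects models (EME and NEME) converge instead to precision-weighted averages. Later work treats crossover trials (Lee et al., 2025) and supplies corrections. One adds a weighted residual term to the fitted model (Li et al., 2025). Another adds cluster size and its interaction with treatment to the regression (Lee, Harhay & Li, 2026).

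These results do not say whether a correction is necessary. The failure might be due to normality or to the particular correlation structure, and some likelihoods do estimate certain covariate effects well while ignoring informative sizes (Neuhaus & McCulloch, 2011). In this article we consider all such likelihoods at once, and prove the following.

i. Every likelihood with cluster effects converges, in some trial, to the precision-weighted estimand of Lee and Li. That trial can be chosen to work simultaneously for all enlargements of the model (Theorem 1).

ii. Allowing non-normal errors or random effects destroys the guarantee that the limit is any weighted average of effects (Theorem 2).

iii. The exception provided by the FE model does not survive cluster-period effects (Theorem 3).

iv. The least worst-case bias at a Gaussian fit is the value of an explicit stopping problem for Brownian motion (Theorem 4).

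The starting idea comes from missing data. A likelihood is unaffected by selection that depends only on observed values (Rubin, 1976), although such selection changes the observed population (Kurland & Heagerty, 2005; Seaman et al., 2014). We construct selection of this kind that leaves sizes and baseline outcomes unaffected by treatment and produces a prescribed pattern of effects.

Sections 2 and 3 define the estimands and models. Section 4 gives the convergence results, Section 5 evaluates the bias, and Section 6 provides numerical examples. Section 7 concludes. Proofs are in the Appendix.

# 2. Potential outcomes and estimands

Clusters are independent and identically distributed, so we drop the cluster index. A cluster has size $K=(K_0,K_1)$, baseline outcomes $B_1,\dots,B_{K_0}$, and follow-up potential outcomes $Y_k(0),Y_k(1)$ for $k\le K_1$. Its arm $S\in\{0,1\}$ is independent of all of these, with $P(S=1)=p\in(0,1)$. We observe $S$, $K$, $B$ and $Y_k=Y_k(S)$. A **trial** is any such distribution with integrable outcomes.

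Sizes $\kappa=(k_0,k_1)$ lie in a finite set $\mathcal K$, with $k_1\ge1$. Taking $k_0=0$ gives a parallel trial without a baseline. Write $\bar Y$ for the follow-up cluster mean, and let

$$\pi_\kappa=P(K=\kappa),\qquad \delta_\kappa=E[\bar Y(1)-\bar Y(0)\mid K=\kappa].$$

Positive weights $c_\kappa$ define the estimand

$$ATE_c=\frac{\sum_\kappa\pi_\kappa c_\kappa\delta_\kappa}{\sum_\kappa\pi_\kappa c_\kappa}.$$

This is the **pATE** for $c_\kappa=k_1$ and the **cATE** for $c_\kappa=1$.

# 3. Analytic models

## 3.1 Working models

Fix an array of baseline and follow-up outcomes large enough to hold every size in $\mathcal K$. A **working law** gives each arm $s$ a joint density for the whole array, with finite means, with respect to Lebesgue or counting measure. A cluster of size $\kappa$ contributes the marginal density $q^s_\kappa$ of the first $k_0$ baseline and first $k_1$ follow-up outcomes. This is what it means for a likelihood not to model size.

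A **working model** $\mathcal M$ is any set of working laws. We assume no smoothness and no bound on its dimension. Linear and generalized linear mixed models, serial correlation models and nonparametric mixtures are all included.

The model is **constrained** if each of its laws gives both arms the same baseline distribution, as in the constrained baseline analyses of Hooper et al. (2018). It is **exchangeable** if its densities are symmetric within each period. The IEE, EME and NEME models have both properties.

An analysis maximizes the sum over clusters of $w_K\log q^S_K(B,Y)$, for fixed weights $w_\kappa>0$. The usual choices are $w_\kappa=1$ and the inverse size weights $w_\kappa=1/k_1$. It reports the fitted difference between arms in the mean of $Y_1$. In a linear model, this is the treatment coefficient.

Following White (1982), we call a law in $\mathcal M$ with densities $q$ a **limit** of the analysis in a given trial if

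$$E\left[w_K\log\frac{q'^{\,S}_K(B,Y)}{q^S_K(B,Y)}\right]\le0\quad\text{for all }q'\in\mathcal M .$$

The analysis is **consistent** for $ATE_c$ on $\mathcal K$ if its limits report $ATE_c$ in every trial with sizes in $\mathcal K$. Proposition 1 connects these limits to the estimators.

## 3.2 Mixed-effects laws

A **mixed-effects law** $Q$ makes the outcomes independent given a latent cluster variable, and identically distributed within each period. Follow-up outcomes have finite variance. Let $\theta$ be their conditional mean and $\sigma^2>0$ their expected conditional variance.

Let $\mathcal B_{k_0}$ denote the first $k_0$ baseline outcomes and $\mathcal F_\kappa$ all outcomes seen at size $\kappa$. With expectations under $Q$, define

$$m_{k_0}=E[\theta\mid\mathcal B_{k_0}],\qquad v_{k_0}=E(\theta-m_{k_0})^2,$$

$$R_\kappa=\frac1{k_1}\sum_{k\le k_1}Y_k-m_{k_0},\qquad A_\kappa=\frac1{E R_\kappa^2}=\frac1{v_{k_0}+\sigma^2/k_1}.$$

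Thus $v_{k_0}$ is the between-cluster variance left unexplained by the baseline data. We write $(Q,\delta)$ for the working law that uses $Q$ in both arms and adds $\delta$ to treated follow-up outcomes. For discrete outcomes, take $\delta=0$.

The **Gaussian law** is the NEME distribution, with cluster variance $\tau_\alpha^2$, cluster-period variance $\tau_\gamma^2$ and residual variance $\sigma^2$. Putting $\omega=\tau_\alpha^2+\tau_\gamma^2$, it has

$$v_k=\omega-\frac{k\tau_\alpha^4}{\sigma^2+k\omega},\qquad A_{(k,k)}=\frac{k(\sigma^2+k\omega)}{(\sigma^2+k\omega)^2-k^2\tau_\alpha^4}. \tag{3.1}$$

The second expression is the weight $A_i$ of Lee and Li (2024).

Sizes are ordered coordinatewise, with minimum $\kappa\wedge\kappa'$. We call $Q$ **linear** on $\mathcal K$ if

$$A_\kappa E[R_\kappa\mid\mathcal F_{\kappa\wedge\kappa'}]=A_{\kappa'}E[R_{\kappa'}\mid\mathcal F_{\kappa\wedge\kappa'}]\quad\text{for all }\kappa,\kappa'\in\mathcal K .$$

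At a single baseline size, this says that the best predictor of $\theta-m_{k_0}$ from the smaller cluster is a constant multiple of its residual $R_\kappa$. Gaussian laws are linear (Appendix A.4).

# 4. Convergence of likelihood-based estimators

## 4.1 Arbitrary working models

**Theorem 1.** *Fix a mixed-effects law $Q$, positive size probabilities $\pi_\kappa$, and weights $w_\kappa$. There is $\eta>0$ with the following property. Suppose that $\max_\kappa|\delta_\kappa-\delta|\le\eta$ and that either*

*(a) $\delta$ is the precision-weighted average*

$$\delta=\frac{\sum_\kappa\pi_\kappa w_\kappa A_\kappa\delta_\kappa}{\sum_\kappa\pi_\kappa w_\kappa A_\kappa}, \tag{4.1}$$

*or (b) $Q$ is not linear on $\mathcal K$.*

*Then there is a trial with size probabilities $\pi_\kappa$ and effects $\delta_\kappa$ in which $(Q,\delta)$ is a limit of every constrained working model containing it, and all limits of these models report $\delta$. If $\mathcal K$ has a single baseline size, the word "constrained" can be dropped.*

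In this trial the baseline outcomes follow $Q$ at every size, so they show no sign of informative size. Comparing likelihoods does not help either, since every larger model in the class has the same limit.

The bound $\eta$ only limits heterogeneity relative to the scale of the outcomes. If a model contains all rescalings of $Q$ and all values of $\delta$, rescaling the trial gives effects $\delta_\kappa$ of any magnitude.

For bounded outcomes and exchangeable models, the trial in case (a) is explicit. Clusters of size $\kappa$ in arm $s$ have density

$$q^s_\kappa\,\{1+(s-p)A_\kappa(\delta_\kappa-\delta)R_\kappa\}, \tag{4.2}$$

where $R_\kappa$ is computed after subtracting $s\delta$ from the follow-up outcomes.

**Corollary 1.** *Suppose $\mathcal M$ is constrained or $\mathcal K$ has a single baseline size. If the analysis is consistent for $ATE_c$, then every mixed-effects law $Q$ with some $(Q,\delta)\in\mathcal M$ is linear on $\mathcal K$ and satisfies $c_\kappa\propto w_\kappa A_\kappa$.*

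Suppose, for example, that two follow-up sizes are possible at one baseline size.

- The unweighted analysis is never consistent for the cATE, and the inverse size weighted analysis is never consistent for the pATE.
- The other two pairings require $k_1v_{k_0}$ to be constant, so every mixed-effects law in the model must have $v_{k_0}=0$.
- If the model allows two values of $v_{k_0}/\sigma^2$, as it does when it estimates the intracluster correlation, no choice of $w$ is consistent for any $ATE_c$.

In this sense two weights make a wrong for every mixed-effects likelihood. The estimators follow their limits under the conditions that would be used for non-informative sizes.

**Proposition 1.** *The following hold for the trials and models of Theorem 1 and of Theorem 3 below.*

*(a) Suppose $\mathcal M$ is indexed by a compact metric space on which the densities and the reported effect are continuous. Suppose also that $\sup_{q'\in\mathcal M}\log^+(q'^{\,s}_\kappa/q^s_\kappa)$ is integrable under $(Q,\delta)$ for all $s,\kappa$. Then the weighted maximum likelihood estimate of the effect converges in probability to $\delta$.*

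*(b) Let $w=1$, and let the second moment of $Y_1$ be bounded over $\mathcal M$. If a prior gives positive mass to every Kullback–Leibler neighborhood of $(Q,\delta)$, the posterior of the effect concentrates at $\delta$ almost surely.*

*(c) Let $w=1$. For any proper prior on $\mathcal M$, the Bayes factor against $(Q,\delta)$ ever reaches $1/\alpha$ with probability at most $\alpha$.*

## 4.2 Non-Gaussian models

The limit of the Gaussian mixed-effects model satisfies Equation 4.1 in every trial, with the fitted variance components (Lee & Li, 2024; see also Appendix A.4). It therefore lies between the smallest and largest $\delta_\kappa$. By Theorem 1(b), this guarantee is lost as soon as a model contains one law that is not linear. The next result shows that linearity is very restrictive.

**Theorem 2.** *Let $\mathcal K$ contain $(a_0,a)\le(b_0,b)$.*

*(a) Suppose $Y_k=\theta+e_k$ under $Q$, with independent and identically distributed errors that are independent of $(\theta,B)$. Suppose $a\ge3$ and $av_{a_0}\ne bv_{b_0}$. If $Q$ is linear, the errors are normal. If also $a_0=b_0$, then $\theta-m_{a_0}$ is normal and independent of $\mathcal B_{a_0}$.*

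*(b) Let $Q$ be a logistic mixed-effects law with normal random effects of positive total variance, and fix $a_0=b_0$. For all sufficiently large $a$ and all $b>a$, $Q$ is not linear.*

Part (a) adapts classical characterizations of the normal law (Kagan et al., 1965; Goel & DeGroot, 1980).

As an example, take a model with cluster effects and $t$-distributed errors of finite variance, and two follow-up sizes of at least three at one baseline size. Apply Theorem 1(b) with $\delta=-\eta/2$ and $\delta_\kappa=\eta/2$ for every $\kappa$. The pATE and cATE are equal and positive, yet this model and every model containing it report a negative effect. Agreement between the two estimands is therefore no protection outside the Gaussian model.

## 4.3 Equal sizes across periods and the fixed-effects model

When $K_0=K_1$, the constrained baseline assumption cannot simply be dropped. Add a main effect of arm to the EME model. The difference of the two period means is then independent of their sum, has variance $2\sigma^2/K_1$, and carries all the information on $\delta$. Maximum likelihood returns the FE estimator, which is consistent for the pATE.

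One might hope for a similar device that also allows cluster-period effects. There is none.

**Theorem 3.** *Let $\mathcal K=\{(n,n):n=n_1,n_2,n_3\}$ for three distinct, equally spaced sizes. Let $\mathcal M$ be any exchangeable working model, constrained or not, containing $(Q,\delta)$ for a Gaussian law $Q$. Then the unweighted analysis is inconsistent for the cATE. If $\tau_\gamma^2>0$, the unweighted analysis is also inconsistent for the pATE, and the inverse size weighted analysis is inconsistent for the cATE.*

Table 1 collects these results.

Table 1. Unweighted analyses of the pATE and inverse size weighted analyses of the cATE.

| Possible sizes | Working models | Inconsistent if the model contains | Consistent examples |
|---|---|---|---|
| Two follow-up sizes at one baseline size | All | A mixed-effects law with $v_{k_0}>0$ | IEE |
| Two sizes with $K_0=K_1$ | Constrained | A mixed-effects law with $kv_k$ not constant, such as any Gaussian law with $\omega>0$ | IEE |
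| Three equally spaced sizes with $K_0=K_1$ | Exchangeable | A Gaussian law with $\tau_\gamma^2>0$ | IEE, FE |

## 4.4 Models that include size

One size-dependent parameter removes the obstruction. Let $h_1=1/p$ and $h_0=-1/(1-p)$, and extend each working law to

$$q^s_\kappa(b,y)\,\frac{\exp(\gamma h_sc_\kappa\bar y)}{Z^s_\kappa(b;\gamma)},\qquad\gamma\in\mathbb R,$$

where $Z$ normalizes the follow-up density given the baseline. Let $m^s_\kappa(b)$ be the resulting conditional mean of $\bar Y$.

**Proposition 2.** *Suppose the outcomes are bounded or the working laws are Gaussian. At any limit of the unweighted extended analysis,*

$$E[c_K\{m^1_K(B)-m^0_K(B)\}]/E[c_K]=ATE_c.$$

This is the targeting step of van der Laan and Rubin (2006), and it is closely related to the interaction model of Lee, Harhay and Li (2026). We include it only to mark the boundary of the theorems.

# 5. Evaluation of the unavoidable bias

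Suppose that an analysis converges to a Gaussian law $(Q,\delta)$. We ask how far the estimand can be from $\delta$. For fixed $\pi$, $w$ and $c$, define

$$\operatorname{Bias}(\mathcal M)=\sup|ATE_c-\delta|,$$

where the supremum is over trials with size probabilities $\pi$ in which $(Q,\delta)$ is a limit of $\mathcal M$. Enlarging the model can only reduce this quantity, because a larger model can respond to more kinds of misfit.

Take one baseline size and follow-up sizes $n_1<\dots<n_J$, with positive probabilities, and index all quantities by $j$. Scale $w$ so that $\tilde\pi_j=\pi_jw_j$ sums to one, and put

$$g_j=\frac{c_j}{w_jA_j}.$$

This sequence is monotone for both the pATE and the cATE, with or without inverse size weights.

Let $X_j$ be a standard Brownian motion evaluated at time $A_j$. Let $N^*$ be the first $j<J$ with $X_j\le\ell_j$, or $J$ if there is none. The thresholds $\ell_j$ are chosen successively so that $P(N^*=j)=\tilde\pi_j$. Write $\Gamma_j=E[X_j1\{N^*>j\}]$.

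**Theorem 4.** *If $g_j$ is monotone, then*

$$\min_{\mathcal M\ni(Q,\delta)}\operatorname{Bias}(\mathcal M)=\frac{2\sum_{j<J}|g_{j+1}-g_j|\,\Gamma_j}{\sum_j\pi_jc_j}. \tag{5.1}$$

*A single trial produces this bias for all these models. The minimum is attained by the model consisting of all working laws.*

Threshold rules of this kind are familiar from the inverse first-passage problem and from optimal stopping with a prescribed distribution (Beiglböck et al., 2018; Bayraktar & Miller, 2019).

For two sizes, $\Gamma_1=\sqrt{A_1}\,\phi(\Phi^{-1}(\tilde\pi_1))$, where $\phi$ and $\Phi$ are the standard normal density and distribution function. With $v=v_{k_0}$, the least worst-case bias of an unweighted analysis for the pATE is then

$$\frac{2(n_2-n_1)}{E[K_1]}\cdot\frac{v}{\sqrt{v+\sigma^2/n_1}}\cdot\phi(\Phi^{-1}(\pi_1)).$$

# 6. Numerical examples

We use the variance components from the simulation of Lee and Li (2024): $\tau_\alpha^2=0.053$, $\tau_\gamma^2=0.013$ and $\sigma^2=1$. Follow-up sizes are 20 and 100 with equal probability, and $p=1/2$. All values are calculated from closed forms.

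First let $K_0=K_1$, with effects 0.2 in small clusters and 0.5 in large clusters. The pATE is 0.45 and the cATE is 0.35. Appendix A.8 constructs a trial with exactly these effects in which every unweighted constrained model containing the NEME family reports 0.410.

Next fix the baseline size at 20, so that $v=0.0418$. Table 2 gives the value of Equation 5.1. These biases are substantial beside effects of 0.35 to 0.45.

Table 2. Least worst-case bias over all working models, in residual standard deviations.

| Analysis | Estimand | Bias |
|---|---|---|
| Unweighted | pATE | 0.147 |
| Unweighted | cATE | 0.105 |
| Inverse size weighted | cATE | 0.165 |

# 7. Discussion

The inconsistency found by Wang et al. (2022) and Lee and Li (2024) does not depend on normality or on a poor choice of correlation structure. It arises whenever a likelihood allows unexplained cluster effects and treats a small cluster as a partly observed large one. Their precision weights are also the only possible ones: by Corollary 1, a model that always estimates a fixed weighted average must use the weights $w_\kappa A_\kappa$.

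The argument extends to other longitudinal designs. At a single baseline size, the proof of Theorem 1 uses $B$ only as a fully observed random vector, and its normalization holds separately in each arm. In a stepped-wedge or crossover trial, choose a period containing both conditions and let $S$ be the treatment indicator in that period. Let $B$ collect the other periods at fixed sizes, and take $\delta=0$. Theorem 1 and Corollary 1 then apply to the estimands for that period.

There are several limitations.

- The results concern worst cases. They are compatible with the small bias that Lee and Li observed for the EME model, whose weights are nearly proportional to size.
- Theorem 3 requires a Gaussian member. Unconstrained models without one remain unclassified when $K_0=K_1$.
- Theorem 4 is exact for a single baseline size, and the minimizing model is not exchangeable. Among exchangeable models it gives a lower bound.
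- Joint models for size and outcome, analyses of cluster-period means, and model-robust standardization are not working models in our sense.

## 7.1 Conclusions

A richer distribution for the cluster effects or errors cannot protect an analysis against informative cluster sizes, and it can forfeit the weighted-average interpretation of the Gaussian model. An analyst targeting the pATE or cATE can use the suitably weighted IEE, or the FE estimator when sizes are equal across periods. An analyst who wants a mixed-effects model with unexplained cluster effects must bring size into the analysis beyond fixed weights, and one parameter is enough.

# A Appendix

Throughout, $q^s_\kappa$ are the densities of $(Q,\delta)$, and $p_1=p$, $p_0=1-p$. We scale $w$ so that $\tilde\pi_\kappa=\pi_\kappa w_\kappa$ sums to one. Expectations are under $Q$ unless stated otherwise. In arm $s$, the functions $f$, $u$, $R$ and $X$ are evaluated after subtracting $s\delta$ from the follow-up outcomes.

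Since $E[R_\kappa\mid\mathcal B_{k_0}]=0$, symmetry among participants gives

$$E[Y_1R_\kappa]=E[\bar YR_\kappa]=E[R_\kappa^2]=1/A_\kappa. \tag{A.1}$$

## A.1 Constructing trials

**Lemma 1.** *Let $(Q,\delta)\in\mathcal M$. Let $f^s_\kappa\ge0$ be bounded functions of $\mathcal F_\kappa$ such that*

$$E[f^s_\kappa\mid\mathcal B_{k_0}]=\tilde\pi_\kappa, \tag{A.2}$$

$$\sum_sp_s\sum_\kappa\int f^s_\kappa\,q'^{\,s}_\kappa=1\quad\text{for all }q'\in\mathcal M. \tag{A.3}$$

*Then $p_sf^s_\kappa q^s_\kappa/w_\kappa$ is the observed density of a trial with size probabilities $\pi$. In this trial*

$$\tilde\pi_\kappa(\delta_\kappa-\delta)=E[(f^1_\kappa-f^0_\kappa)R_\kappa], \tag{A.4}$$

*and $(Q,\delta)$ is a limit. If all $f^s_\kappa>0$, every limit has the densities $q^s_\kappa$.*

*Proof.* By (A.2), the proposed density of $(K,B)$ given $S=s$ is $\pi_\kappa$ times the baseline density of $Q$. It does not depend on $s$. Draw $(K,B)$ from it, and draw $Y(0)$ and $Y(1)$ independently from the two proposed conditional distributions given $(K,B)$. Then draw $S$ independently. This is a trial with the stated observed density.

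Its mean follow-up outcome in arm $s$ at size $\kappa$ is $s\delta+E[f^s_\kappa\bar Y]/\tilde\pi_\kappa$. Equation A.4 follows because $E[(f^1_\kappa-f^0_\kappa)m_{k_0}]=0$ by (A.2).

The expected weighted log-likelihood ratio in this trial is

$$\sum_{s,\kappa}p_s\int f^s_\kappa q^s_\kappa\log(q'^{\,s}_\kappa/q^s_\kappa).$$

By (A.3), both $p_sf^s_\kappa q^s_\kappa$ and $p_sf^s_\kappa q'^{\,s}_\kappa$ are probability densities, and this expression is minus their Kullback–Leibler divergence. It is at most zero, with equality only if $fq=fq'$ almost everywhere. ∎

Randomly relabeling participants within each period changes neither the estimands nor an exchangeable likelihood. For exchangeable models, all our trials may therefore be taken exchangeable given size.

## A.2 Proofs of Theorem 1 and Corollary 1

Let $\mathcal U$ be the vector space of families $u=(u_\kappa)$ in which $u_\kappa$ is a bounded function of $\mathcal F_\kappa$ and $\sum_\kappa u_\kappa=0$ identically on the full array. Let $\mathcal L\subseteq\mathbb R^{\mathcal K}$ be the range of the linear map $u\mapsto(E[u_\kappa R_\kappa])_\kappa$.

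**Step 1: the range.** Suppose $x$ is orthogonal to $\mathcal L$. Fix $\kappa\ne\kappa'$ and a bounded function $\varphi$ of $\mathcal F_{\kappa\wedge\kappa'}$. The family with $u_\kappa=\varphi$, $u_{\kappa'}=-\varphi$ and all other entries zero belongs to $\mathcal U$. As $\varphi$ is arbitrary,

$$x_\kappa E[R_\kappa\mid\mathcal F_{\kappa\wedge\kappa'}]=x_{\kappa'}E[R_{\kappa'}\mid\mathcal F_{\kappa\wedge\kappa'}].$$

Multiply by $Y_1$, which is observed at every size, and take expectations. By (A.1), $x_\kappa/A_\kappa=x_{\kappa'}/A_{\kappa'}$. Hence $x$ is a multiple of $A=(A_\kappa)$. If $x\ne0$, the display then says that $Q$ is linear.

It follows that $\mathcal L$ always contains the hyperplane orthogonal to $A$, and that $\mathcal L=\mathbb R^{\mathcal K}$ when $Q$ is not linear.

**Step 2: the trial.** Put $z_\kappa=\tilde\pi_\kappa(\delta_\kappa-\delta)$. Condition (a) says that $z$ is orthogonal to $A$, so $z\in\mathcal L$ under either condition. Fix preimages of a basis of $\mathcal L$. They give $u\in\mathcal U$ with $E[u_\kappa R_\kappa]=z_\kappa$ and $\sup|u_\kappa|\le C\|z\|$, where $C$ depends only on $Q$ and $\mathcal K$.

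Using a fixed regular conditional distribution given each $\mathcal B_{k_0}$, define

$$f^s_\kappa=\tilde\pi_\kappa+(s-p)\{u_\kappa-E[u_\kappa\mid\mathcal B_{k_0}]\}. \tag{A.5}$$

For small $\eta$ we have $\tilde\pi_\kappa/2\le f^s_\kappa\le3\tilde\pi_\kappa/2$. Condition (A.2) is immediate, and the right side of (A.4) equals $z_\kappa$.

**Step 3: normalization.** Let $q'$ be any working law. Its densities $q'^{\,s}_\kappa$ are marginals of one joint density, so $\sum_\kappa\int u_\kappa q'^{\,s}_\kappa=0$. Put

$$H_s=\sum_\kappa\int E[u_\kappa\mid\mathcal B_{k_0}]\,q'^{\,s}_\kappa .$$

The left side of (A.3) is $1-p(1-p)(H_1-H_0)$.

If $q'$ is constrained, then $H_1=H_0$, because the conditional expectations involve only baseline outcomes. If there is a single baseline size, then $\sum_\kappa E[u_\kappa\mid\mathcal B_{k_0}]=0$ identically, so $H_1=H_0=0$ for every working law. Lemma 1 proves the theorem. ∎

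For Corollary 1, fix any positive $\pi$. If $c$ is not proportional to $wA$, there is a small vector $(\delta_\kappa-\delta)$ satisfying Equation 4.1 with $ATE_c\ne\delta$. If $Q$ is not linear, take $\delta_\kappa=\delta+\eta$ for all $\kappa$. In either case Theorem 1 contradicts consistency. ∎

Equation 4.2 results from choosing $u_\kappa=\tilde\pi_\kappa A_\kappa(\delta_\kappa-\delta)Y_1$ and relabeling at random. For the second row of Table 1, Equation 3.1 gives

$$kv_k=\frac{k}{\sigma^2+k\omega}\{\omega\sigma^2+k(\omega^2-\tau_\alpha^4)\},$$

which is strictly increasing when $\omega>0$.

## A.3 Proof of Proposition 1

In these trials $f$ is bounded above and away from zero.

(a) We use Wald's theorem (van der Vaart, 1998, Theorem 5.14). For a criterion that is continuous on a compact parameter space and has an integrable upper envelope, sample maximizers approach the set of population maximizers in probability. The envelope is integrable in the trial because $f/w$ is bounded. By Lemma 1, every population maximizer reports $\delta$.

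(b) The factor $f$ cancels from Bayes' formula. The posterior is therefore that of the correctly specified model with densities $p_sf^s_\kappa q'^{\,s}_\kappa$. By (A.3), the divergence from the truth to such a density is

$$\sum_{s,\kappa}p_s\int f\left(q\log\frac q{q'}-q+q'\right)\le\sup f\cdot\sum_{s,\kappa}\mathrm{KL}(q^s_\kappa,q'^{\,s}_\kappa),$$

since the bracket is nonnegative. The prior thus gives positive mass to every Kullback–Leibler neighborhood of the truth. Under this condition, Schwartz's (1965) theorem says that the posterior of the mean of any bounded measurable function concentrates almost surely at its true value.

Apply this to $1\{S=s,K=\kappa\}\,t(Y_1)/(p_sf^s_\kappa)$, where $t$ truncates at a large level. Its mean is the working mean of $t(Y_1)$ in arm $s$. The second-moment bound makes the truncation error uniformly small.

(c) By (A.3), each cluster's likelihood ratio $q'/q$ has mean at most one in the trial. The Bayes factor is therefore a nonnegative supermartingale starting at one, and the maximal inequality gives the claim. ∎

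## A.4 Gaussian laws and the proof of Theorem 2

**Gaussian laws.** Under a Gaussian law, $A_\kappa R_\kappa$ is the unique centered linear function of $\mathcal F_\kappa$ having covariance one with each follow-up outcome and zero with each baseline outcome in $\mathcal F_\kappa$. Conditioning on a smaller size preserves these properties. Hence

$$E[A_{\kappa'}R_{\kappa'}\mid\mathcal F_\kappa]=A_\kappa R_\kappa\quad\text{for }\kappa\le\kappa', \tag{A.6}$$

and the law is linear.

In any trial, the Gaussian likelihood equations for the period and treatment effects say that $w_KA_K(\bar Y-s\delta-m_{K_0})$ has mean zero in each arm $s$. Subtracting the two equations, and using the independence of $S$ and $(K,B)$, gives Equation 4.1.

**Proof of (a).** Write $\kappa=(a_0,a)$ and $\kappa'=(b_0,b)$, and put

$$U=\theta-m_{a_0},\qquad U'=\theta-m_{b_0},\qquad\lambda=A_\kappa/A_{\kappa'},\qquad r=\lambda-a/b.$$

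The assumption $av_{a_0}\ne bv_{b_0}$ is equivalent to $r\ne0$. Errors after the first $a$ have mean zero given $\mathcal F_\kappa$, so linearity reads

$$E\Big[U'-\lambda U-\frac ra\sum_{l\le a}e_l\ \Big|\ \mathcal F_\kappa\Big]=0.$$

Let $\chi$ be the characteristic function of an error, and let $\psi=\chi'/\chi$ near zero. Multiply by $G\exp\{i\sum_{l\le a}t_l(Y_l-m_{a_0})\}$, where $G$ is a bounded function of $\mathcal B_{a_0}$, and take expectations. For small $t_l$ with sum $t$, independence of the errors gives

$$E[G(U'-\lambda U)e^{itU}]=-\frac{ir}{a}\,E[Ge^{itU}]\sum_{l\le a}\psi(t_l). \tag{A.7}$$

Take $G=1$ and $t=0$. The left side vanishes, so $\sum_l\psi(t_l)=0$ whenever $\sum_lt_l=0$. As $a\ge3$ and $\psi(0)=0$, the continuous function $\psi$ is odd and additive near zero, and hence linear there. Thus $\chi(t)=e^{-\sigma^2t^2/2}$ near zero. The errors have normal moments and are therefore normal.

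Equation A.7 now holds for all $t_l$, with $\psi(t)=-\sigma^2t$. If $a_0=b_0$, then $U'=U$, $\lambda<1$ and $r\sigma^2/\{a(1-\lambda)\}=v_{a_0}$. The function $M(t)=E[Ge^{itU}]$ therefore satisfies $M'(t)=-v_{a_0}tM(t)$. So $M(t)=E[G]\,e^{-v_{a_0}t^2/2}$ for every $G$, which proves both normality and independence. ∎

**Proof of (b).** Write $m$ and $v$ for $m_{a_0}$ and $v_{a_0}$, put $U=\theta-m$, and index sizes by their follow-up component. Here $v>0$, since $\theta$ is nondegenerate given any baseline data. For $l<n$,

$$E[R_n\mid\mathcal F_l]=\frac lnR_l+\Big(1-\frac ln\Big)E[U\mid\mathcal F_l].$$

Linearity at $a<b$ therefore gives $E[U\mid\mathcal F_a]=vA_aR_a$. Condition this identity on $\mathcal F_l$ for $l<a$. As $vA_a<1$, the same display shows that $E[U\mid\mathcal F_l]$ is a constant multiple of $R_l$. The constant must be $E[UR_l]/E[R_l^2]=vA_l$.

If linearity held for arbitrarily large $a$, then $E[U\mid\mathcal F_l]=vA_lR_l$ would hold for all $l$. After $l$ zero outcomes we have $R_l=-m$, so the next outcome equals one with probability $m\sigma^2/(\sigma^2+lv)$. Hence

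$$E[(1-\theta)^n\mid\mathcal B_{a_0}]=\prod_{l=0}^{n-1}\Big(1-\frac{m\sigma^2}{\sigma^2+lv}\Big).$$

The right side decays only polynomially in $n$. On the other hand, $(1-\theta)^n\le C_d(n\theta)^{-d}$ for every $d>0$, and a logit-normal variable has all inverse moments. The left side therefore decays faster than every power, a contradiction. ∎

## A.5 Proof of Theorem 3

Center all outcomes, and index the three sizes by $j=1,2,3$. Here $\mathcal B_j$ denotes the first $n_j$ baseline outcomes. Let $\operatorname{Sym}$ average a function of $\mathcal F_j$ over permutations within each period.

Suppose we find $u\in\mathcal U$ with $E[\operatorname{Sym}u_j\mid\mathcal B_j]=0$ for each $j$. For small $\varepsilon>0$, the functions

$$f^s_j=\tilde\pi_j+\varepsilon(s-p)\operatorname{Sym}u_j$$

are bounded away from zero and satisfy (A.2). They satisfy (A.3) for every exchangeable law, because symmetrization does not change integrals against it. Lemma 1 then gives a trial in which all limits report $\delta$, while

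$$\sum_j\pi_jc_j(\delta_j-\delta)=\varepsilon\sum_j\frac{c_j}{w_j}E[u_jR_j]. \tag{A.8}$$

It remains to find such a $u$ for which the right side is nonzero.

For a centered linear function $L$ of the outcomes, define the bounded variable $\Psi(L)=e^{\operatorname{Var}(L)/2}\sin L$. Let $\mathcal G$ be any subset of the outcomes. Gaussian conditioning and integration by parts give

$$E[\Psi(L)\mid\mathcal G]=\Psi(E[L\mid\mathcal G]),\qquad E[\Psi(L)R_j]=\operatorname{Cov}(L,R_j).$$

**Case $\tau_\alpha^2=0$.** The two periods are independent, so $u=(\Psi(Y_1),0,-\Psi(Y_1))$ qualifies. The sum in (A.8) is the difference between the values of $c/(wA)$ at $n_1$ and $n_3$. For the unweighted cATE this quantity is $\tau_\gamma^2+\sigma^2/n$. In the other two cases it is proportional to $n\tau_\gamma^2+\sigma^2$. The claims follow.

**Case $\tau_\alpha^2>0$.** Split the baseline outcomes into consecutive blocks of lengths $n_1,h,h$, where $h=n_2-n_1=n_3-n_2$. Let $T_1,T_2,T_3$ be the block sums. Then

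$$E[Y_1\mid\mathcal B_j]=\beta_j(T_1+\dots+T_j),\qquad\beta_j^{-1}=(\sigma^2+n_j\omega)/\tau_\alpha^2,$$

and the numbers $\beta_j^{-1}$ are equally spaced. Define

$$L_1=\beta_2^{-1}Y_1-T_1,\qquad L_2=\beta_3^{-1}Y_1-T_1-T_2,\qquad L_3=(\beta_3^{-1}-\beta_2^{-1})Y_1.$$

Direct substitution gives

$$E[L_1\mid\mathcal B_1]=E[L_3\mid\mathcal B_1],\qquad E[L_1\mid\mathcal B_2]=T_2,$$

$$E[L_2\mid\mathcal B_2]=E[L_3\mid\mathcal B_2],\qquad E[L_2\mid\mathcal B_3]=T_3.$$

Now set

$$u_1=\Psi(L_1)-\Psi(L_3),\qquad u_3=\Psi(L_2)-\Psi(T_2),\qquad u_2=-u_1-u_3.$$

The variable $u_1$ is a function of $\mathcal F_1$, and $u_2,u_3$ are functions of $\mathcal F_2$, so $u\in\mathcal U$. The four identities give

$$E[u_1\mid\mathcal B_1]=0,\qquad E[u_2\mid\mathcal B_2]=0,\qquad E[u_3\mid\mathcal B_3]=\Psi(T_3)-\Psi(T_2).$$

The last expression symmetrizes to zero, because the two blocks have equal length. Symmetrization commutes with these conditional expectations, so $u$ qualifies.

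The residual $R_j$ is uncorrelated with $\mathcal B_j$. By (A.1), $A_jE[u_jR_j]$ is therefore the signed total of the coefficients of $Y_1$ appearing in $u_j$. These totals are $\beta_1^{-1}$, $-2\beta_2^{-1}$ and $\beta_3^{-1}$. By Equation 3.1, the sum in (A.8) is the second difference, over $n_1,n_2,n_3$, of

$$\frac{c_n}{w_n}\cdot\frac{(\sigma^2+n\omega)^2-n^2\tau_\alpha^4}{n\tau_\alpha^2}.$$

If $c_n/w_n$ is constant, this function is affine plus a positive multiple of $1/n$, so its second difference is positive. If $c_n/w_n\propto n$, the second difference is a positive multiple of $\omega^2-\tau_\alpha^4$. This is positive exactly when $\tau_\gamma^2>0$. ∎

## A.6 Proof of Proposition 2

Expectations here are in the trial. Under either assumption we may differentiate the expected log-likelihood ratio in $\gamma$. At a limit this gives

$$E[h_Sc_K\{\bar Y-m^S_K(B)\}]=0.$$

By randomization, $E[h_Sc_K\bar Y]=E[c_K\delta_K]$ and $E[h_Sc_Km^S_K(B)]=E[c_K\{m^1_K(B)-m^0_K(B)\}]$. ∎

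## A.7 Proof of Theorem 4

Put $X_j=A_jR_j$ and $X_0=A_0=0$, and let $\mathcal F_0$ be the baseline data. By (A.6), under $Q$ the increment $X_{j+1}-X_j$ is independent of $\mathcal F_j$ and has distribution $N(0,A_{j+1}-A_j)$. So $(X_j)$ is the Brownian sequence of Section 5, and it is independent of the baseline.

**Lower bound.** Let $f^1_j$ indicate that the threshold rule applied to $X$ stops at $j$. Let $f^0_j$ indicate the same for $-X$. These are functions of $\mathcal F_j$ that satisfy (A.2). Since $\sum_jf^s_j=1$ identically, they satisfy (A.3) for every working law. By Lemma 1, $(Q,\delta)$ is a limit of every model containing it, and by (A.4) and symmetry,

$$\sum_j\pi_jc_j(\delta_j-\delta)=2E[g_{N^*}X_{N^*}].$$

For any index $N$ with values in $\{1,\dots,J\}$,

$$g_NX_N=g_1X_1+\sum_{1\le j<J}1\{N>j\}\{(g_{j+1}-g_j)X_j+g_{j+1}(X_{j+1}-X_j)\}. \tag{A.9}$$

Hence $E[g_{N^*}X_{N^*}]=\sum_{j<J}(g_{j+1}-g_j)\Gamma_j$. The differences $g_{j+1}-g_j$ share one sign, and $\Gamma_j\ge0$ by (A.10) below. This trial therefore has the bias in Equation 5.1.

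**Upper bound.** Consider any trial with size probabilities $\pi$ in which $(Q,\delta)$ is a limit of the model of all working laws. Let $N$ index the observed size. Let $\tilde P_s$ be the observed distribution in arm $s$, reweighted by $w_N$, with expectation $\tilde E_s$. Under it, $N$ has probabilities $\tilde\pi$.

Fix $0\le j<J$ and bounded functions $G$ and $H$, where $H$ has mean zero under $N(0,A_{j+1}-A_j)$. For small $|\varepsilon|$, multiply the full density of $(Q,\delta)$ in arm $s$ by

$$1+\varepsilon G(X_j)H(X_{j+1}-X_j).$$

The result is a working law. Its marginals are unchanged at sizes up to $j$, and are multiplied by this factor at larger sizes. By the definition of a limit,

$$\tilde E_s[1\{N>j\}\log(1+\varepsilon GH)]\le0$$

for both signs of $\varepsilon$. Differentiating gives $\tilde E_s[1\{N>j\}GH]=0$. Thus, given $N>j$, the increment $X_{j+1}-X_j$ is still $N(0,A_{j+1}-A_j)$ and independent of $X_j$. Equation A.9 now yields

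$$\tilde E_s[g_NX_N]=\sum_{1\le j<J}(g_{j+1}-g_j)\,\tilde E_s[X_j1\{N>j\}].$$

Let $\nu_j(x)=\tilde P_s(N>j,\,X_j>x)$, and define $\nu_j^*$ in the same way for $N^*$. Put $r_j=\sum_{l>j}\tilde\pi_l$, and let $Z_j\sim N(0,A_{j+1}-A_j)$. Since $\{N>j+1\}\subseteq\{N>j\}$,

$$\nu_{j+1}(x)\le\min\{r_{j+1},\ E\,\nu_j(x-Z_j)\}.$$

For $\nu^*$ this holds with equality, because the threshold rule keeps exactly the highest values. Starting from $\nu_0=\nu_0^*$, induction gives $\nu_j\le\nu_j^*$.

The two underlying measures have the same mass $r_j$, so their first moments are ordered in the same way. Applying the argument to $-X$ as well gives

$$\big|\tilde E_s[X_j1\{N>j\}]\big|\le\Gamma_j. \tag{A.10}$$

Finally, $(K,B)$ has the same distribution in both arms, so the baseline terms in $R_j$ cancel between arms. Therefore

$$\Big|\sum_j\pi_jc_j(\delta_j-\delta)\Big|=\big|\tilde E_1[g_NX_N]-\tilde E_0[g_NX_N]\big|\le2\sum_{j<J}|g_{j+1}-g_j|\,\Gamma_j.$$

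This matches the lower bound. ∎

## A.8 The equal-size example

Index sizes by 20 and 100. Equation 3.1 gives $1/A_{20}=0.09178$ and $1/A_{100}=0.03904$. Hence $\lambda=A_{20}/A_{100}=0.4253$ and $E|R_{20}|=0.2417$.

In (A.5), take $u_{100}=-u_{20}=\varepsilon\operatorname{sign}(R_{20})$. The functions $f$ are bounded away from zero when $0<\varepsilon<1/2$. Equations A.4 and A.6 give

$$\delta_{20}=\delta-2\varepsilon E|R_{20}|,\qquad\delta_{100}=\delta+2\varepsilon\lambda E|R_{20}|.$$

The effects 0.2 and 0.5 are obtained at $\varepsilon\approx0.435$ and $\delta\approx0.410$.
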